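# A short proof of Sécherre's distinction criterion and dichotomy theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Sécherre's criterion for a conjugate-selfdual supercuspidal representation of $\mathrm{GL}_n(F)$ to be $\mathrm{GL}_n(F_0)$-distinguished, together with his dichotomy and disjunction theorem. As in his work, the residual characteristic $p$ is odd, and the coefficient field is algebraically closed of any characteristic other than $p$. The proof is local and quotes no result about distinction or about selfdual types.

## 1. Introduction

Let $F/F_0$ be a quadratic extension of non-Archimedean local fields of residual characteristic $p\ne2$, with involution $\sigma$. Representations are smooth, over an algebraically closed field $R$ of characteristic $\ell\neq p$, possibly $0$. Put $V=F^n$ and $G=\mathrm{GL}(V)$. Then $\sigma$ acts on $V$ coordinatewise and on $G$ by conjugation.

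A representation $\lambda$ of a $\sigma$-stable group $X$ is *$\sigma$-selfdual* if $\lambda^*:=\lambda^\vee\circ\sigma$ is isomorphic to $\lambda$. It is *distinguished* if it has a non-zero $X^\sigma$-invariant linear form.

For a quadratic extension $D/D_0$, let $\omega_{D/D_0}:D_0^\times\to R^\times$ be $1$ on norms and $-1$ elsewhere. Put $\omega=\omega_{F/F_0}$. A representation $\pi$ of $G$ is *$\omega$-distinguished* if $\mathrm{Hom}_{G^\sigma}(\pi,\omega\circ\det)\neq0$.

To a $\sigma$-selfdual supercuspidal representation $\pi$ of $G$, Sécherre attaches its relative degree $m$, a quadratic extension $D/D_0$ with $D=D_0F$, and a character $\delta_0\in\{1,\omega_{D/D_0}\}$. We construct these below.

**Theorem** ([S, Theorems 10.8 and 10.9]). *Let $\pi$ be a $\sigma$-selfdual irreducible supercuspidal representation of $G$.*

1. *$\pi$ is distinguished if and only if $\delta_0=\omega_{D/D_0}^{\,m-1}$.*
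2. *If $\ell=2$, then $\pi$ is distinguished. If $\ell\ne2$, then $\pi$ is distinguished or $\omega$-distinguished, but not both.*

Section 7 checks that our invariants are those of [S] and that (1) is the criterion stated there.

### Previous work

For complex representations and $F$ of characteristic $0$, part (2) is due to Kable [Ka] and Anandavardhanan–Kable–Tandon [AKT], by global methods. Partial local results were obtained by Prasad [Pr] and Hakim–Murnaghan [HM]. The full theorem is due to Sécherre [S].

The shortest complete route I know is that of [S], with its Section 6 replaced by the argument of [AKMSS] based on Ok's theorem. Cui–Lanard–Lu [CLL] deduce (2) for odd $\ell$, allowing $p=2$, from the complex theorem. The sequels [KMS1, KMS2] treat non-supercuspidal representations and use [S] as an input.

### What is new

The theorem is not new. Two changes shorten its proof.

First, we start from an arbitrary type and fit the involution to it. The involution we obtain preserves the field $D$, and this alone selects the right type.

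Second, we never prove that a space of invariant forms on a type vanishes. We construct one form, which is invariant up to a sign character. Uniqueness of mirabolic-invariant forms then shows that this sign decides distinction. Only an existence statement has to be reduced modulo $\ell$.

| Step | Earlier proofs | Here |
|---|---|---|
| Finding the right type | Endo-classes, tame lifting, classification of $\sigma$-selfdual types [AKMSS] | Schur–Zassenhaus and Hilbert 90 (§3) |
| Heisenberg factor | Separate ramified and unramified arguments, lifting, the modular Flicker–Prasad theorem [S, §§4, 7, 9] | One matrix coefficient (§4) |
| Finite groups | Theorems of Gow and Hakim–Murnaghan, and their modular versions [S, §2] | One character sum (§5) |
| Passing to $\pi$ | Double cosets [S, §6], or generic types and Ok's theorem [AKMSS] | A short induction (§6) |

Several ideas are borrowed.

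- Using the mirabolic subgroup to pass to $\pi$ comes from [AKMSS].
- A semilinear map normalizing a type appears in [Pr].
- The group $C$ and the determinant normalization in §3 come from [BH].
- The double coset symmetry in §4 adapts the one used for $G$ in [Fl, Pr].
- The Lagrangian decomposition, the twisting arguments and the reduction of linear forms modulo $\ell$ occur in [S]. They are proved again here.

## 2. Standard facts

Apart from general facts about groups and local fields, we use three inputs.

### Types

See [BK, Chapters 3, 5, 6], [BH, §2.1], [MS1, §§2–3] and [MS2, Proposition 6.10]. "Type" means extended maximal simple type.

**(T1)** An irreducible supercuspidal $\pi$ is $\mathrm{ind}_J^G\lambda$ for a type $(J,\lambda)$. The type is unique up to $G$-conjugacy, and its stabilizer in $G$ is $J$. The class of types is stable under contragredients, under $\sigma$, and under twisting by characters of $G$.

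**(T2)** There are a field $E$ with $F\subset E\subset\mathrm{End}_F(V)$, an $\mathfrak o_E$-lattice $L\subset V$, and a bimodule $\mathfrak j\subset \mathrm{End}_F(V)$ over $\mathfrak b=\mathrm{End}_{\mathfrak o_E}(L)$, such that
$$J^1=1+\mathfrak j,\qquad J^0=\mathfrak b^\times J^1,\qquad J=E^\times J^0 .$$
Here $J^0$ is the largest compact subgroup of $J$, and $J^1$ is its largest normal pro-$p$ subgroup. Write $k_E$ for the residue field of $E$. The action on $L/\mathfrak p_EL$ identifies $J^0/J^1$ with $\mathsf G=\mathrm{GL}_{k_E}(L/\mathfrak p_EL)$. Thus
$$\Gamma:=J/J^1=\langle t\rangle\times\mathsf G,$$
where $t$ is the image of any uniformizer of $E$. The relative degree is $m=\dim_EV$.

**(T3)** The restriction $\lambda|_{J^1}$ is a multiple of a Heisenberg representation $\eta$. That is, $\eta$ is irreducible, a normal subgroup $H^1\subset J^1$ acts on it by a character $\theta$, and $\theta([x,y])$ is a non-degenerate alternating form on the $\mathbb F_p$-space $J^1/H^1$. In particular, $\eta$ determines $H^1$ and $\theta$, and $\dim\eta$ is a power of $p$.

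The representation $\eta$ extends to $J$. For each extension $\kappa$ there is a unique representation $\rho$ of $\Gamma$ with $\lambda\simeq\kappa\otimes\rho$. The restriction $\rho|_{\mathsf G}$ is irreducible and supercuspidal.

### Finite general linear groups

See [Gr], [Ja] and [Vi, III.2]. Let $k/k_E$ have degree $m$, and let $\mathsf G=\mathrm{GL}_{k_E}(k)$. A character of $k^\times$ is *regular* if its stabilizer in $\mathrm{Gal}(k/k_E)$ is trivial.

The irreducible supercuspidal representations $\rho_\xi$ of $\mathsf G$ are parametrized by the Galois orbits of regular characters $\xi$. The central character of $\rho_\xi$ is $\xi|_{k_E^\times}$. The parametrization is compatible with contragredients, twists and semilinear isomorphisms. If $\ell>0$, then $\rho_\xi$ is the reduction modulo $\ell$ of the representation attached to the Teichmüller lift of $\xi$, with scalars extended to $R$.

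For a unipotent linear map $u$ over $\mathbb F_Q$, put
$$\gamma_Q(u)=\prod_{0<i<\dim\ker(u-1)}(1-Q^i).$$
In characteristic $0$, Green's formula at an element with Jordan decomposition $xu$ is
$$\operatorname{tr}\rho_\xi(xu)=(-1)^{m-1}\sum_{y\in k^\times,\ y\text{ conjugate to }x}\xi(y)\,\gamma_{|k_E[x]|}(u).\tag{G1}$$
When the sum is non-empty, $k_E[x]$ is a field and $u$ is regarded as a linear map over it.

The function $\gamma_Q$ is the Green function of the elliptic torus, so [Ca, §7.6]
$$\sum_{u\in\mathrm{GL}_j(\mathbb F_Q)\text{ unipotent}}\gamma_Q(u)=\frac{|\mathrm{GL}_j(\mathbb F_Q)|}{Q^j-1}.\tag{G2}$$

### The Kirillov model

Let $P\subset G$ consist of the matrices with last row $(0,\dots,0,1)$, and let $N$ be the upper unitriangular group. If $\pi$ is irreducible and cuspidal, then $\pi|_P\simeq\mathrm{ind}_N^P\psi$ for any non-degenerate character $\psi$ of $N$. This is due to Gelfand–Kazhdan; see [Vi, III.1] for $\ell>0$.

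### Square roots

Since $p$ is odd, an element $u$ of a pro-$p$ group has a unique square root in that group, and this root is a limit of powers of $u$. If $u=g^{-1}\sigma(g)$ lies in a $\sigma$-stable pro-$p$ group, then $gu^{1/2}$ is fixed by $\sigma$. Hence fixed points lift through quotients by $\sigma$-stable normal pro-$p$ subgroups.

## 3. Fitting the involution to a type

From now on, $\pi$ is as in the Theorem. Take any type $(J,\lambda)$ for $\pi$.

Let $K/E$ be unramified of degree $m$, with residue field $k$. Identify $L$ with $\mathfrak o_K$ as an $\mathfrak o_E$-module. Then $K^\times\subset J$ and $\mathrm{Gal}(K/E)\subset J^0$. The image of $K^\times$ in $\Gamma$ is
$$S=K^\times/(1+\mathfrak p_K)=\langle t\rangle\times k^\times,$$
which is the centralizer of $k^\times$ in $\Gamma$.

Let $D$ be the maximal tamely ramified subextension of $K/F$. Its residue field is $k$, and
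$$d=[K:D]=\dim_DV$$
is a power of $p$, hence **odd**.

Fix a uniformizer $\varpi$ of $F_0$. Let $C\subset K^\times$ be the group of elements whose order modulo $\varpi^{\mathbb Z}$ is finite and prime to $p$. It lies in $D$. By tameness, it contains a uniformizer of $D$ and the Teichmüller lifts of $k^\times$. So $D=F[C]$, and every $F_0$-automorphism of $D$ preserves $C$.

Since $1+\mathfrak p_K$ is pro-$p$, the group $C$ maps isomorphically onto the subgroup of $S$ defined by the same order condition. This subgroup has index $d$.

**Lemma 1.**

1. *For a given $J$, any two choices of $(E,L,K)$ give $J^0$-conjugate fields $D$.*
2. *If $g\in J$ normalizes $D$ and acts trivially on $k$, then its image in $\Gamma$ lies in $S$, and $g$ centralizes $D$.*

*Proof.* (1) The group $\mathfrak b^\times$ spans $\mathfrak b$, so the $J^0$-stable $\mathfrak o_F$-lattices in $V$ are exactly the $\mathfrak p_E^iL$. Thus $J$ determines this chain. It also determines $k_E$, as the commutant of $J^0$ on $L/\mathfrak p_EL$.

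By Skolem–Noether, after conjugating by $J^0$ we may assume that the two choices give the same subfield $k$ of $\mathrm{End}_{k_E}(L/\mathfrak p_EL)$. They then give the same $S$, so the two groups $C,C'$ satisfy $CJ^1=C'J^1$. Modulo $\varpi^{\mathbb Z}$, both are complements of order prime to $p$ to the pro-$p$ group $J^1$. By Schur–Zassenhaus they are $J^1$-conjugate.

(2) The image of $g$ centralizes $k^\times$, so it lies in $S$. Since $g$ normalizes $C$, and $C$ embeds in the abelian group $S$, it centralizes $C$. ∎

Call $(J,\lambda,K)$ **adapted** if

- $\sigma(J)=J$ and $\lambda^*\simeq\lambda$;
- $\sigma(D)=D$;
- $\sigma$ acts non-trivially on $k$, or $m=1$.

We do not require $E$ or $K$ to be $\sigma$-stable.

**Proposition 2.** *Some $G$-conjugate of $(J,\lambda,K)$ is adapted.*

*Proof.* By (T1) and $\pi^*\simeq\pi$, there is a $\sigma$-semilinear bijection $\tau$ of $V$ that normalizes $J$ and carries $\lambda$ to $\lambda^\vee$. We may multiply $\tau$ by elements of $J$, and we always have $\tau^2\in J$.

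By Lemma 1(1), applied to $K$ and $\tau K\tau^{-1}$, we may assume that $\tau$ normalizes $D$. Multiplying by an element of $E^\times$, we may also assume $\tau L=L$. Then $\tau$ acts semilinearly on $L/\mathfrak p_EL$.

The characters of $\mathsf G$ have order prime to $p$, and $\dim\eta$ is a power of $p$. Hence exactly one extension $\kappa_1$ of $\eta$ to $J^0$ has determinant of $p$-power order. Write $\lambda|_{J^0}=\kappa_1\otimes\rho_{\xi_1}$. By uniqueness, $\tau$ carries $\kappa_1$, and hence $\rho_{\xi_1}$, to its contragredient. After multiplying $\tau$ by an element of $\mathrm{Gal}(K/E)$, we have
$$\xi_1\circ\tau=\xi_1^{-1}\quad\text{on }k^\times .$$

Regularity of $\xi_1$ has two consequences. If $\tau$ is trivial on $k$, then $\xi_1^2=1$, which forces $m=1$. Also, $\tau^2\in J^0$ acts on $k$ through $\mathrm{Gal}(k/k_E)$ and fixes $\xi_1$, so it is trivial on $k$.

By Lemma 1(2), $\tau$ induces an involution of $D$. Moreover $\tau^2=\zeta u$, where $\zeta\in D$ is a root of unity of order prime to $p$ and $u\in J^1$ centralizes $D$. Both $\zeta$ and $u$ are limits of powers of $\tau^2$, so they commute with $\tau$. Replacing $\tau$ by $\tau u^{-1/2}$ gives $\tau^2=\zeta\in D^\tau$.

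Now $\tau$ is a semilinear map of the $D$-space $V$. If $M$ is its matrix in a $D$-basis, then $M\tau(M)=\zeta$. Taking determinants shows that $\zeta^d$ is a norm from $D$ to $D^\tau$. Since $d$ is odd, $\zeta=a\,\tau(a)$ for some $a\in D^\times$.

Replacing $\tau$ by $a^{-1}\tau$ gives $\tau^2=1$. By Hilbert 90, $\tau$ is $G$-conjugate to $\sigma$. ∎

Fix an adapted triple and put $D_0=D^\sigma$. Then $\sigma$ acts on $\Gamma$ and preserves $S$, and $\Gamma^\sigma=J^\sigma/(J^1)^\sigma$. It preserves the chain $(\mathfrak p_E^iL)$, and so preserves each member, since it has order $2$. There are two cases.

**Ramified case: $\sigma$ is trivial on $k$.** Then $m=1$ and $\Gamma=S$.

**Unramified case: $\sigma$ is non-trivial on $k$.** Put $k_0=k^\sigma$, and fix $\alpha\in k^\times$ with $\sigma(\alpha)=-\alpha$. A $\sigma$-fixed generator of the $k$-line $L/\mathfrak p_EL$ identifies $\mathsf G$ with $\mathrm{GL}_{k_E}(k)$, with $\sigma$ acting by conjugation.

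- If $m$ is odd, $\sigma$ is non-trivial on $k_E$, and $\mathsf G^\sigma\simeq\mathrm{GL}_m(k_E^\sigma)$.
- If $m$ is even, then $k_E\subset k_0$ and $\mathsf G^\sigma=\mathrm{GL}_{k_E}(k_0)\times\mathrm{GL}_{k_E}(\alpha k_0)$. Conjugation by $\alpha$ exchanges the factors.

We can choose $t$ with $\sigma(t)=-t$. For odd $m$, this is Hilbert 90 for $k_E$. For even $m$, we have $\sigma(t)=\pm t$. The sign $+$ would make $\sigma$ trivial on the centre of $\Gamma$, which is impossible because $F^\times$ contains an element $z$ with $\sigma(z)=-z$. With this choice of $t$,
$$\Gamma^\sigma=\langle t\alpha\rangle\ltimes\mathsf G^\sigma .$$

## 4. The Heisenberg factor

**Proposition 3.** *The representation $\eta$ has a distinguished extension $\kappa$ to $J$. Every such extension is $\sigma$-selfdual.*

*Proof.* We have $\eta^*\simeq\eta$, so $\sigma$ preserves $H^1$ and inverts $\theta$. Its two eigenspaces on $J^1/H^1$ are therefore isotropic. Being complementary, they are Lagrangian.

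The preimage of the $+1$ eigenspace is $A=(J^1)^\sigma H^1$. As for any Lagrangian, $\eta|_A$ is the direct sum of all characters extending $\theta$, each occurring once. Since $p$ is odd, $\theta$ is trivial on $(H^1)^\sigma$, so exactly one of these characters is trivial on $(J^1)^\sigma$. Thus the operator $e$ that averages $\eta$ over $(J^1)^\sigma$ has rank one.

*Existence.* For any extension $\kappa$, there is a character $\chi$ of $\Gamma^\sigma$ with
$$\kappa(h)e=e\kappa(h)=\chi(h)e\qquad(h\in J^\sigma).$$
The extension is distinguished exactly when $\chi=1$.

Every character of a general linear group over a finite field of odd order factors through the determinant. When $m$ is even, $\chi$ is also invariant under $t\alpha$, which exchanges the two factors of $\mathsf G^\sigma$. So in every case $\chi$ is trivial on $\Gamma^\sigma\cap\mathrm{SL}_m(k_E)$.

The group $\Gamma/\mathrm{SL}_m(k_E)$ is abelian and $R^\times$ is divisible, so $\chi$ extends to $\Gamma$. Twisting $\kappa$ by the inverse of this extension makes it distinguished.

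*Selfduality.* Let $\kappa$ be distinguished. Write $\kappa^*\simeq\kappa\mu$, where $\mu$ is a character of $\Gamma$. The function $\varphi(g)=\operatorname{tr}(\kappa(g)e)$ is $J^\sigma$-bi-invariant. Computing the same trace for $\kappa^*$ gives
$$\varphi(\sigma(g)^{-1})=\mu(g)\varphi(g).\tag{1}$$

Let $g$ lie in the $\sigma$-stable group $K^\times J^1$, and put $x=g\sigma(g)^{-1}$. Then $\sigma(x)=x^{-1}$, and
$$x\in\mathfrak o_K^\times J^1=\mathfrak o_K^\times+\mathfrak j .$$
If the image of $x$ in $k^\times$ is not $-1$, put $b=1+x$. Otherwise put $b=z(1-x)$, where $z\in F^\times$ and $\sigma(z)=-z$.

In either case $b\in J$, and $\sigma(b)=x^{-1}b$ commutes with $b$. Hence $h=b^{-1}g$ and $b\sigma(b)$ both lie in $J^\sigma$, and
$$\sigma(g)^{-1}=h^{-1}\,(b\sigma(b))^{-1}\,g\,h^{-1}\in J^\sigma gJ^\sigma .$$
So (1) gives $\varphi(g)=\mu(g)\varphi(g)$ on $K^\times J^1$.

Since $\eta(J^1)$ spans the full matrix algebra, $\varphi$ does not vanish identically on any coset of $J^1$. Thus $\mu$ is trivial on $S$. Finally $\Gamma=S\cdot\mathrm{SL}_m(k_E)$, by surjectivity of the norm from $k$ to $k_E$. So $\mu=1$. ∎

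## 5. The level zero factor

Fix a distinguished $\kappa$ and write $\lambda=\kappa\otimes\rho$. By Proposition 3, $\rho^*\simeq\rho$. Let $\xi$ be a character of $S$ such that $\xi|_{k^\times}$ is a parameter of $\rho|_{\mathsf G}$ and $\rho(t)=\xi(t)$. View $\xi$ as a character of $K^\times$, and define
$$\delta_0=\xi|_{D_0^\times}.$$

We claim that $\xi\circ\sigma=\xi^{-1}$ on $S$. On the centre of $\Gamma$ this holds because $\xi$ is the central character of $\rho$.

On $k^\times$ we have $\xi^{-1}=\xi\circ\sigma\beta$ for some $\beta\in\mathrm{Gal}(k/k_E)$. If $m=1$, then $\beta=1$. If $m>1$, regularity shows that $\sigma\beta$ has order exactly $2$. A finite field has at most one involution, so again $\beta=1$. This proves the claim.

It follows that $\delta_0$ is trivial on norms, so $\delta_0\in\{1,\omega_{D/D_0}\}$. In the unramified case, $\xi$ is trivial on $k_0^\times$.

In characteristic $0$, the next lemma is due to Gow [Go] for odd $m$, and to Hakim–Murnaghan [HM, §6] for even $m$. We give one proof for both.

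**Lemma 4.** *In the unramified case, $\rho$ has a non-zero $\mathsf G^\sigma$-invariant form $\Lambda_\rho$ such that*
$$\Lambda_\rho\circ\rho(\alpha)=(-1)^{m-1}\xi(\alpha)\,\Lambda_\rho .$$

*Proof.* The statement concerns only the finite group $\mathsf G$. A form in characteristic $0$, scaled to be primitive on a stable lattice, reduces modulo $\ell$ to a non-zero form with the same equivariance. The Teichmüller lift of $\xi|_{k^\times}$ is regular and trivial on $k_0^\times$. So we may assume $\ell=0$.

The element $\alpha$ normalizes $\mathsf G^\sigma$, and $\alpha^2\in k_0^\times$. So $\xi(\alpha)=\pm1$, and $\alpha$ acts on the space of invariant forms with square $1$. Its trace there is the average of $\operatorname{tr}\rho$ over
$$X=\alpha\mathsf G^\sigma=\{g\in\mathsf G:\sigma(g)=-g\}.$$
It suffices to show that this average is $(-1)^{m-1}\xi(\alpha)$.

We first prove that, for $Y=\mathrm{GL}_j(\mathbb F_Q)\subset\mathrm{GL}_j(\mathbb F_{Q^2})$,
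$$\frac1{|Y|}\sum_{u\in Y\text{ unipotent}}\gamma_{Q^2}(u)=\frac{1+(-1)^{j-1}}{2(Q^j-1)} .\tag{2}$$
The $Q$-binomial theorem gives
$$2\gamma_{Q^2}(u)=\gamma_Q(u)\sum_{W\subset\ker(u-1)}Q^{\binom{\dim W}{2}},$$
where $W$ runs over $\mathbb F_Q$-subspaces. Fix $W$ and sum over $u$.

- If $0\ne W\ne\mathbb F_Q^j$, the unipotent elements fixing $W$ pointwise form a union of cosets of the unipotent radical of the stabilizer of $W$. Their contribution is zero, because by (G1) $\gamma_Q$ is, up to sign, the restriction of a cuspidal character.
- The subspace $W=0$ contributes $|Y|/(Q^j-1)$, by (G2).
- The whole space contributes $Q^{\binom j2}\gamma_Q(1)=(-1)^{j-1}|Y|/(Q^j-1)$.

This proves (2).

Now insert (G1) into the average over $X$. An element with Jordan decomposition $xu$ lies in $X$ exactly when $x\in X$ and $u\in\mathsf G^\sigma$. Fix $y\in k^\times$, put $j=[k:k_E[y]]$, and suppose that $y$ has a conjugate $x\in X$.

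Conjugation by $\sigma$ is the involution of the field $k_E[x]$, and sends $x$ to $-x$. Write $|k_E[x]|=Q^2$, so that $Q^j=|k_0|$. By Hilbert 90, the $k_E[x]$-space $k$ has a $\sigma$-fixed basis. Comparing such bases shows that the conjugates of $y$ in $X$ form one $\mathsf G^\sigma$-orbit, with stabilizer $\mathrm{GL}_j(\mathbb F_Q)$.

By (2), the contribution of $y$ to the average is zero if $j$ is even. If $j$ is odd, it is
$$(-1)^{m-1}\xi(y)/|k_0^\times| .$$

When $j$ is odd, $\sigma$ is non-trivial on $k_E[y]$. It is then the unique involution of that field, which sends $y$ to $-y$, so $y\in\alpha k_0^\times$. Conversely, every $y\in\alpha k_0^\times$ lies in $X$ and has $j$ odd. Summing over these $y$ gives $(-1)^{m-1}\xi(\alpha)$. ∎

**Proposition 5.** *There are a non-zero form $\Lambda$ on $\lambda$ and a character $\nu$ of $J^\sigma$ such that:*

1. *$\Lambda\circ\lambda(h)=\nu(h)\Lambda$ for all $h\in J^\sigma$;*
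2. *$\nu=1$ if and only if $\delta_0=\omega_{D/D_0}^{\,m-1}$;*
3. *$\nu$ is trivial on $J\cap P^\sigma$.*

*Proof.* Since $\kappa$ is distinguished, it suffices to find such a form on $\rho$.

In the ramified case, $\rho=\xi$ and $\nu=\xi|_{S^\sigma}$ has square $1$. The image of $D_0^\times$ in $S^\sigma$ has odd index, since it contains the image of $C^\sigma$. So $\nu=1$ if and only if $\delta_0=1$. As $m=1$, this is (2).

In the unramified case, take the form of Lemma 4. Then $\nu$ is trivial on $\mathsf G^\sigma$, and
$$\nu(t\alpha)=(-1)^{m-1}\xi(t\alpha).$$
Here $\xi(t\alpha)=\pm1$, because $t\alpha$ is fixed by $\sigma$. A uniformizer of $D_0$ maps into $(t\alpha)^dk_0^\times$. Since $d$ is odd, $\delta_0$ takes the value $\xi(t\alpha)$ on it. Both $\delta_0$ and $\omega_{D/D_0}$ are unramified, so (2) follows.

For (3), an element of $J\cap P$ has eigenvalue $1$. It therefore fixes a vector in some $\mathfrak p_E^iL\setminus\mathfrak p_E^{i+1}L$. So it lies in $J^0$, and it lies in $J^1$ if $m=1$. This gives (3) in both cases. ∎

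## 6. Proof of the Theorem

The following lemma is well known.

**Lemma 6.** $\dim\mathrm{Hom}_{P^\sigma}(\pi,R)\le1$.

*Proof.* Choose a non-trivial character $\psi$ of $F$ that is trivial on $F_0$, and use it to define the non-degenerate character of $N$. Write $G_n,P_n,N_n$ to show the rank, and put $I_n=\mathrm{ind}_{N_n}^{P_n}\psi$. We prove by induction that
$$\dim\mathrm{Hom}_{P_n^\sigma}(I_n,|\det|_{F_0}^a)\le1\qquad\text{for all }a\in\mathbb Z .$$
This is clear for $n=1$.

For $n>1$, write $P_n=G_{n-1}\ltimes F^{n-1}$. Induction in stages identifies $I_n$ with $\mathrm{ind}_{P_{n-1}}^{G_{n-1}}I_{n-1}$. A column $v\in F^{n-1}$ acts by
$$(vf)(g)=\psi(r_gv)f(g),$$
where $r_g$ is the last row of $g$.

The character $v\mapsto\psi(r_gv)$ is trivial on $F_0^{n-1}$ exactly when $r_g$ has entries in $F_0$. This means that $g$ lies in the closed set $P_{n-1}G_{n-1}^\sigma$. A function vanishing on this set has compact support modulo $P_{n-1}$, so it is killed by averaging over a large lattice in $F_0^{n-1}$.

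Hence every equivariant form factors through the surjective restriction map
$$I_n\longrightarrow\mathrm{ind}_{P_{n-1}^\sigma}^{G_{n-1}^\sigma}I_{n-1}.$$
By Frobenius reciprocity, the $(G_{n-1}^\sigma,|\det|_{F_0}^a)$-equivariant forms on the target are given by $\mathrm{Hom}_{P_{n-1}^\sigma}(I_{n-1},|\det|_{F_0}^{a'})$. Here the integer $a'$ accounts for the modulus character. This completes the induction. ∎

**Proof of part (1).** Take $\Lambda$ and $\nu$ from Proposition 5. Let $Y$ be a subgroup of $G^\sigma$ such that $\nu$ is trivial on $J\cap Y$. For $f\in\pi=\mathrm{ind}_J^G\lambda$, the finite sum
$$\Lambda_Y(f)=\sum_{y\in(J\cap Y)\backslash Y}\Lambda(f(y))$$
defines a $Y$-invariant form. Its restriction to the subspace $\lambda$ of functions supported on $J$ is $\Lambda$.

If $\nu=1$, take $Y=G^\sigma$. This shows that $\pi$ is distinguished.

Conversely, suppose that $\pi$ is distinguished. We can always take $Y=P^\sigma$. By Lemma 6, the non-zero form $\Lambda_{P^\sigma}$ is proportional to a non-zero $G^\sigma$-invariant form. Its restriction $\Lambda$ is therefore $J^\sigma$-invariant, so $\nu=1$.

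Part (1) now follows from Proposition 5(2).

**Proof of part (2).** If $\ell=2$, then $\delta_0=\omega_{D/D_0}=1$, so $\pi$ is distinguished.

Suppose $\ell\neq2$. Extend $\omega$ to a character $\chi$ of $F^\times$ trivial on $1+\mathfrak p_F$. The twist $\pi'=\pi\otimes(\chi\circ\det)$ is $\sigma$-selfdual. It is distinguished exactly when $\pi$ is $\omega$-distinguished.

Twisting $\lambda$ gives an adapted triple for $\pi'$ with the same $J$, $K$ and $\eta$. We keep the same $\kappa$. Then $\xi$ is multiplied by $\chi\circ N_{K/F}$. For $x\in D_0^\times$, local class field theory and the oddness of $d$ give
$$\chi(N_{K/F}x)=\omega(N_{D_0/F_0}x)^d=\omega_{D/D_0}(x).$$
Thus twisting exchanges the two possible values of $\delta_0$. By part (1), exactly one of $\pi$ and $\pi'$ is distinguished. ∎

## 7. The invariants

Part (1) was proved for every adapted triple and every distinguished $\kappa$. It remains to compare our formulation with that of [S].

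**The invariants depend only on $\pi$.** Take two adapted triples. By (T1) and Lemma 1(1), conjugating one of them in $G$ makes $J$, $\lambda$ and $D$ the same for both. We then have two semilinear involutions $\tau,\tau'$ that normalize $J$ and $D$ and carry $\lambda$ to $\lambda^\vee$.

The element $\tau^{-1}\tau'$ lies in $J$ and acts trivially on $k$. This is automatic if $m=1$; if $m>1$, both maps induce the unique involution of $k$. By Lemma 1(2), they agree on $D$. So $D/D_0$ is determined up to isomorphism, and part (1) determines $\delta_0$.

**They are Sécherre's invariants.** In [S, §10] one takes a "generic" $\sigma$-selfdual type with $\sigma(E)=E$, and a distinguished $\kappa$. The pair $(K/E,\xi)$ is defined as above, except that $K$ is an abstract field. It is given the involution that extends $\sigma|_E$ and inverts $\xi$. By regularity, this involution is non-trivial on $k$ if $m>1$. The objects $D$, $D_0$ and $\delta_0$ are then defined as here.

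Genericity is no condition if $E/E_0$ is unramified. Otherwise it says that the eigenspaces of $\sigma$ on $L/\mathfrak p_EL$ have dimensions $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$.

After replacing $L$ by $\mathfrak p_EL$ if necessary, there is a $\sigma$-equivariant $k_E$-linear isomorphism $k\to L/\mathfrak p_EL$. In the first case this is Hilbert 90; in the second, compare eigenspaces. Lift it to an $\mathfrak o_E$-linear map $f:\mathfrak o_K\to L$. Then $(f+\sigma f\sigma)/2$ is an equivariant isomorphism. It makes $(J,\lambda,K)$ an adapted triple with the same $D/D_0$ and $\delta_0$.

**The criterion is the same.** For these data, put $T=D\cap E$ and $T_0=T^\sigma$. The residue field of $T$ is $k_E$. By §3,
$$m\text{ is even}\iff T/T_0\text{ is ramified and }D/D_0\text{ is unramified}.$$
In that case, when $\ell\ne2$, part (1) says that $\pi$ is distinguished if and only if $\delta_0\ne1$. In all other cases it says that $\pi$ is distinguished if and only if $\delta_0=1$. These are items (2) and (3) of [S, Theorem 10.9].

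Since $T=T_0F$, the extension $T/T_0$ is ramified exactly when $F/F_0$ is ramified and $e(T_0/F_0)$ is odd. This gives the summary statement [S, Theorem 1.2], whose parity condition should be read for $T_0/F_0$, as in [S, Remark 10.10].

Finally, an $\omega$-distinguished representation has central character $\omega^n$ on $F_0^\times$. For odd $n$, part (2) therefore shows that $\pi$ is distinguished if and only if its central character is trivial on $F_0^\times$. This is item (1) of [S, Theorem 10.9].
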